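# The transchromatic character of the total power operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel and Stapleton computed the total power operation in the Morava $E$-theory of a finite group up to torsion, using the height $0$ character map. We prove a formula for its character at every height $t<n$ and for every space. For finite groups, these formulas determine the operation up to a module of finite length. For $t>0$ the formula requires equivariance for loop rotation, and we show that the untwisted character ring admits no compatible global power structure. For $t=0$ we classify the compatible global power structures on generalized class functions. We construct examples at heights $3$ and $4$, and show that there are none at heights $n\ge 9$.

## 1. Introduction

Let $E$ be Morava $E$-theory of height $n$ over a perfect field $\kappa$ of characteristic $p$. Write $D_mX=(X^m)_{h\Sigma_m}$, and let $P_m\colon E^0(X)\to E^0(D_mX)$ be the total power operation.

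Fix $0\le t<n$, and put $r=n-t$, $V=\mathbb Q_p^r$ and $L=\mathbb Z_p^r$. For a lattice $\Lambda\subset V$ put
$$\mathcal L_\Lambda X=\operatorname*{colim}_{M\subset\Lambda}\operatorname{Map}(B(\Lambda/M),X),\qquad \mathcal L=\mathcal L_L,$$
where $M$ runs over sublattices. The transchromatic character is a ring map
$$\chi=\chi_t\colon E^0(X)\longrightarrow C^0(\mathcal LX),$$
where $C$ is the $K(t)$-local splitting algebra, recalled in §2. It is due to Hopkins–Kuhn–Ravenel [HKR] for $t=0$, and to Stapleton [S1] and Lurie [L3] in general. For $t=0$, the ring $C^0(\mathcal LBG)$ is the ring of generalized class functions on $G$.

### Previous results

For $t=0$ and $X=BG$, Barthel and Stapleton [BS, Theorems A–C] give a formula for $\chi(P_mx)$. They deduce that the $GL_n(\mathbb Z_p)$-invariant class functions form a global power functor. Their formula determines $P_mx$ modulo $p$-power torsion.

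They also show that their operations make *all* class functions into a global power functor exactly when a certain choice is a "power section". They construct power sections for $n\le2$ and leave $n\ge3$ open.

For $t>0$, the character is known to commute with transfers and with integration along maps of $\pi$-finite spaces (Lurie [L3], Ben-Moshe [BM]). Ragimov [Ra] shows that it is universal with this property, and computes the rational $K(n)$-local power operations. Additive power operations at adjacent heights are studied by Torii [To] and Wu [Wu]. To my knowledge, no formula for $\chi_t(P_mx)$ with $t>0$ was known.

### New results

The discrete torus $V/\Lambda$ acts on $\mathcal L_\Lambda X$ by loop rotation (§3). Put
$$\mathcal T_\Lambda X=(\mathcal L_\Lambda X)_{h(V/\Lambda)},\qquad \mathcal TX=\coprod_{\Lambda\subset V}\mathcal T_\Lambda X .$$

A point of $\mathcal LD_mX$ is an $m$-element $L$-set $S$ with a map $S_{hL}\to X$. Decomposing $S$ into orbits gives
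$$\mathcal LD_mX\simeq\coprod_{(m_\Lambda)}\ \prod_{\Lambda\subset L}D_{m_\Lambda}\big((\mathcal L_\Lambda X)_{h(L/\Lambda)}\big),\qquad \sum_\Lambda m_\Lambda[L:\Lambda]=m. \tag{1}$$
For each $\Lambda\subset L$ choose $g_\Lambda\in GL(V)$ with $g_\Lambda L=\Lambda$. Let
$$j_\Lambda\colon(\mathcal L_\Lambda X)_{h(L/\Lambda)}\to\mathcal T_\Lambda X\simeq\mathcal T_LX$$
be the natural map followed by precomposition with $g_\Lambda$.

**Theorem 1.** *The group $GL_r(\mathbb Q_p)$ acts on $C$-cohomology through $E_\infty$-automorphisms $\psi_g$ of $C$, given by quotients of the $p$-divisible group as in (5) below. The character $\chi$ lifts to a natural $E_\infty$-map $\tilde\chi\colon E^X\to C^{\mathcal T_LX}$. For every space $X$ and every $x\in E^0(X)$, on the summand $(m_\Lambda)$ of (1),*
$$\boxed{\ \chi(P_mx)=\prod_{\Lambda\subset L}P^C_{m_\Lambda}\big(\psi_{g_\Lambda}\,j_\Lambda^*\,\tilde\chi(x)\big).\ }\tag{2}$$
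*Here the product is external, and $P^C$ is the total power operation of $C$.*

*If $X$ is $\pi$-finite, or is the Borel construction of a finite $G$-CW complex for a finite group $G$, then the formulas (2) for $0\le t<n$ determine $P_mx$ modulo the largest finite-length $E^0$-submodule of $E^0(D_mX)$.*

For $t=0$ and $X=BG$, loop rotation is invisible and $P^C$ is an ordinary product. Formula (2) is then exactly [BS, Theorem A].

For $t>0$, the ring $C$ is a Lubin–Tate theory of height $t$, so (2) reduces height $n$ operations to height $t$ operations. For example, if $t=n-1$ then $\mathcal LD_pX=D_p\mathcal LX\sqcup(\mathcal LX)_{h\mathbb Z/p}$. The two components of $\chi(P_px)$ are $P_p^C\chi(x)$ and the restriction of $\psi_p\tilde\chi(x)$.

**Theorem 2.** *The functor $G\mapsto C^0(\mathcal TBG)$ is canonically a global power functor with an action of $GL_r(\mathbb Q_p)$. Its invariants are $C^0(\mathcal T_LBG)^{GL_r(\mathbb Z_p)}$, and*
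$$\tilde\chi\colon E^0(BG)\to C^0(\mathcal T_LBG)^{GL_r(\mathbb Z_p)}$$
*is a morphism of global power functors.*

The case $t=0$ gives [BS, Theorems B and C].

The last theorem concerns the untwisted target. Call a global power structure on $G\mapsto C^0(\mathcal LBG)$, with its usual restrictions and transfers, *compatible* if $\chi$ preserves the power operations.

**Theorem 3.**

1. *If $0<t<n$, there is no compatible structure.*
2. *If $t=0$, compatible structures correspond bijectively to power sections. They also correspond bijectively to subgroups of $GL_n(\mathbb Q_p)$ that act simply transitively on the lattices in $\mathbb Q_p^n$.*
3. *Such subgroups exist for $n=3,4$ when $p\equiv1\pmod 3$, and for $(n,p)=(3,2)$. For $n\ge9$ they exist for no prime.*

We do not decide existence for the remaining pairs $(n,p)$ with $3\le n\le8$.

### Sources of the method

The spaces $\mathcal T_LBG$ are those of Stapleton's twisted character theory [S2], which uses a different coefficient ring. That paper also reports an unpublished construction, by Lurie, of twisted characters from untwisted ones. Coverings of tori are used to describe power operations in [Ga] and [BBS].

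Our main tool is the Tate-valued Frobenius of Nikolaus–Scholze [NS]. The idea of assembling such maps into an action appears in Yuan [Yu]. The perfectness statement in Proposition 3.2 is a local form of the perfectness of Igusa varieties [CS], and we do not claim it as new.

Non-existence in Theorem 3(3) rests on Mohammadi–Salehi Golsefidy [MS]. The rank three arithmetic groups used there come from [Mu] and [EFMP].

## 2. Background

We work in $\infty$-categories, and "natural" has the corresponding coherent meaning.

### Norms

Let $R$ be an $E_\infty$-ring and $f\colon X'\to X$ a finite covering. Multiplying or adding over the fibres gives the norm and the transfer
$$N_f,\ \operatorname{tr}_f\colon\Omega^\infty R^{X'}\to\Omega^\infty R^X.$$
They are natural in $R$, and compatible with composition and base change [BH, Appendix C].

They also satisfy the distributive law. For a finite covering $h\colon X''\to X'$, let $h'\colon\Pi\to X$ be the covering whose fibre at $a$ is $\prod_{b\in f^{-1}(a)}h^{-1}(b)$. Then
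$$N_f\operatorname{tr}_h=\operatorname{tr}_{h'}N_{f'}\,\mathrm{ev}^*,\qquad X''\xleftarrow{\ \mathrm{ev}\ }X'\times_X\Pi\xrightarrow{\ f'\ }\Pi. \tag{3}$$

The operation $P_m$ is restriction followed by norm along
$$X\leftarrow(X^m\times\{1,\dots,m\})_{h\Sigma_m}\to D_mX. \tag{4}$$
The axioms of a global power functor on finite groups [Sch, §5.1] are instances of these rules.

### The splitting algebra

Write $E^0=W(\kappa)[[u_1,\dots,u_{n-1}]]$ and $u_0=p$. Let $I_j=(u_0,\dots,u_{j-1})$ be the Landweber ideals, and put $I=I_t$. Landweber ideals do not depend on a coordinate, so maps of complex periodic ring spectra preserve them.

Fix a coordinate $\xi\in E^0(\mathbb{CP}^\infty)$. Let $\mathbb G$ be the associated $p$-divisible group over $\operatorname{Spec}E^0$, and let $\mathbb G_\rho$ be its base change along a ring map $\rho\colon E^0\to S$.

Put $E^{B\Lambda}=\operatorname{colim}_ME^{B(\Lambda/M)}$, and let $\Lambda^*$ be the Pontryagin dual of $\Lambda$. By [HKR, §5], $\pi_0E^{B\Lambda}$ is a flat $E^0$-algebra, generated by the Euler classes $e(\lambda)=\lambda^*\xi$ for $\lambda\in\Lambda^*$. Its $S$-points are the pairs
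$$(\rho\colon E^0\to S,\quad \ell\colon\Lambda^*\to\mathbb G_\rho(S)),$$
where $\ell$ is a homomorphism. Define
$$\Phi_\Lambda=E^{B\Lambda}[e(\lambda)^{-1}:\lambda\ne0],\qquad C_\Lambda=L_{K(t)}\Phi_\Lambda,\qquad R_\Lambda=\pi_0\Phi_\Lambda/I,\qquad C=C_L .$$
The points of $\pi_0\Phi_\Lambda$ are the pairs for which $\ell$ is *fibrewise injective*, meaning injective at every geometric point of $S$.

Over a geometric point of height $j$, the group of points of $\mathbb G$ is $(\mathbb Q_p/\mathbb Z_p)^{n-j}$. Hence the image of $\operatorname{Spec}R_\Lambda$ in $\operatorname{Spec}E^0$ is exactly the locus of height $t$. In particular $u_t$ is a unit in $R_\Lambda$.

On $E$-modules, $K(t)$-localization inverts $u_t$ and completes at $I$. So $C_\Lambda$ is even periodic, and $\pi_0C_\Lambda=(\pi_0\Phi_\Lambda)^\wedge_I$. This ring is flat over $E^0$, and its quotient by $I$ is $R_\Lambda$.

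The character $\chi(x)$ sends $\alpha\in\mathcal LX$ to the image of $\alpha^*x$ under $E^{BL}\to C$.

### Quotients of $\mathbb G$

We need the usual quotient construction over rings that are not local. Let $F$ denote the relative Frobenius.

**Lemma 2.1.** *To $\rho\colon E^0\to S$ and a finite locally free subgroup $K\subset\mathbb G_\rho$ of order $p^k$ one can attach, naturally in $S$, a map $\rho/K\colon E^0\to S$ and an isogeny $q_K\colon\mathbb G_\rho\to\mathbb G_{\rho/K}$ with kernel $K$. They have the following properties.*

* *(a) If $K\subset K'$ and $K''=q_K(K')$, then $\rho/K'=(\rho/K)/K''$ and $q_{K'}=q_{K''}q_K$.*
* *(b) If $pS=0$ and $K=\ker F$, then $\rho/K=\mathrm{Frob}_S\circ\rho$ and $q_K=F$.*
* *(c) There are an automorphism $\sigma$ of $E^0$ and an isomorphism $\theta\colon\mathbb G\to\mathbb G_\sigma$ such that, for $K=\mathbb G_\rho[p]$, we have $\rho/K=\rho\sigma$ and $q_K=\theta\circ p$.*

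*Proof.* Subgroups of order $p^k$ are represented by a closed subscheme of a Grassmannian over $E^0$. Its closed fibre has a single point, namely $\ker F^k$, with residue field $\kappa$. By properness the scheme is finite over $E^0$, so it is the spectrum of a complete local ring. The same holds for flags $K\subset K'$.

Over a complete local $E^0$-algebra with residue field $\kappa$, the Lubin–Tate theorem gives a unique pair $(\rho/K,q_K)$ with kernel $K$ that reduces to $(\mathrm{Frob}^k,F^k)$. Apply this to the universal subgroup, and define the general case by base change.

Uniqueness over the ring of flags gives (a), and uniqueness over $E^0/p$ gives (b). For (c), note that $\mathbb G/\mathbb G[p]\cong\mathbb G$ is a universal deformation of its special fibre. Its classifying map is therefore an automorphism. ∎

### Quoted results

**(Q1) Characters** [HKR, S1, S2, L3]. If $X$ is $\pi$-finite, or is the Borel construction of a finite $G$-CW complex $Z$, then $E^0(X)$ is finitely generated and
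$$C^0\otimes_{E^0}E^0(X)\to C^0(\mathcal LX)$$
is injective. In the first case it is an isomorphism. In the second it becomes one after restriction to $(\coprod_{\alpha\colon L\to G}Z^{\operatorname{im}\alpha})_{hG}$.

**(Q2) The Tate diagonal** [NS, §III.1 and Proposition III.3.1]. Let $A$ be a group of order $p$. There is a lax symmetric monoidal transformation $Y\to(Y^{\otimes A})^{tA}$ of functors on spectra. On $\Omega^\infty$ it is naturally homotopic to $y\mapsto y^{\otimes A}$ followed by the map from homotopy fixed points. This last assertion follows from the Yoneda lemma, since both maps send $1\in\Omega^\infty\mathbb S$ to $1$.

We also use that $Y^{tA}=Y^{hA}[e^{-1}]$ for an $E$-algebra $Y$ with $A$-action, where $e$ is the Euler class of a nontrivial character of $A$ [GM, §16].

**(Q3) Power operations and isogenies** [An], [AHS, Proposition 3.21 and §12]. Let $A$ have order $p$, and let $P_A\colon E^0(X)\to E^0(BA\times X)$ be the norm along $X\to BA\times X$. Let $\rho$ be the structure map of $E^0(BA)/(\text{transfer})$. Over this ring, let $K$ be the subgroup generated by the tautological level structure $A^*\to\mathbb G_\rho$. Then $P_A$ induces $\rho/K$ for $X=*$, and it induces $q_K$ for $X=\mathbb{CP}^\infty$.

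**(Q4) Lubin–Tate theories** [L2, Theorem 5.0.2 and §5.4]. Let $R$ be a perfect $\mathbb F_p$-algebra with a formal group law of height exactly $t\ge1$. There is an even periodic $K(t)$-local $E_\infty$-ring $E(R)$ with
$$\pi_0E(R)=W(R)[[w_1,\dots,w_{t-1}]]$$
and Landweber ideals $(w_0,\dots,w_{j-1})$, where $w_0=p$.

For any complex periodic $K(t)$-local $E_\infty$-ring $B$, the space of $E_\infty$-maps $E(R)\to B$ is discrete. It is the set of pairs consisting of a ring map $R\to\pi_0B/I_t$ and an isomorphism between the two resulting formal groups over $\pi_0B/I_t$.

## 3. Frobenius maps between splitting algebras

### A model for tori

An *orbit* is a transitive $V$-set whose stabilizer is a lattice. Orbits with stabilizer $\Lambda$ form a groupoid $\mathcal O_\Lambda\simeq B(V/\Lambda)$.

For a finite union of orbits $U$, let $\mathsf BU$ be the pro-space $\{U_{h(V/M)}\}_M$, where $M$ runs over the lattices acting trivially on $U$. Put
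$$\operatorname{Map}(\mathsf BU,X)=\operatorname*{colim}_M\operatorname{Map}(U_{h(V/M)},X),\qquad E^{\mathsf BU}=\operatorname*{colim}_ME^{U_{h(V/M)}}.$$

For $O=V/\Lambda$ we have $O_{h(V/M)}\simeq B(\Lambda/M)$. Thus $\operatorname{Map}(\mathsf BO,X)=\mathcal L_\Lambda X$, and translation on $O$ defines loop rotation. Consequently $\mathcal TX$ is the space of pairs $(O,\ \alpha\colon\mathsf BO\to X)$.

By covering space theory, finite coverings of $\mathsf BO$ are the same as maps $U\to O$ with $U$ a finite union of orbits. The squares formed with the transition maps in $M$ are cartesian. So norms and transfers pass to the colimit. For a map of orbits $O'\to O$ we denote them by $N_{O'/O}$ and $\operatorname{tr}_{O'/O}$.

For $\Lambda'\subset\Lambda$, the groupoid of maps $O'\to O$ with these stabilizers is equivalent to $\mathcal O_{\Lambda'}$, because $O=O'/\Lambda$.

Automorphisms of $O$ act trivially on the fundamental groups $\Lambda/M$, hence on $\pi_0E^{\mathsf BO}$. Inverting Euler classes and localizing therefore give functors $\Phi(O)$ and $C(O)$ on $\mathcal O_\Lambda$. Their values at $V/\Lambda$ are $\Phi_\Lambda$ and $C_\Lambda$.

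### The Frobenius maps

**Proposition 3.1.** *Let $\Lambda'\subset\Lambda$ be lattices. There is an $E_\infty$-map $\varphi\colon\Phi(O')\to\Phi(O)$, natural in $O'\to O$, such that the square*
$$\begin{array}{ccc}
\Omega^\infty E^{\mathsf BO'}&\xrightarrow{\ N_{O'/O}\ }&\Omega^\infty E^{\mathsf BO}\\
\downarrow&&\downarrow\\
\Omega^\infty\Phi(O')&\xrightarrow{\quad\varphi\quad}&\Omega^\infty\Phi(O)
\end{array}$$
*commutes naturally. Put $H=\ker(\Lambda^*\to\Lambda'^*)$. On points, $\pi_0\varphi$ is*
$$(\rho,\ell)\mapsto(\rho/K,\ell'),\qquad K=\ell(H),\qquad \ell'(\lambda|_{\Lambda'})=q_K\ell(\lambda).$$
*If $\Lambda'\ne\Lambda$, the composite of $\operatorname{tr}_{O'/O}$ with $E^{\mathsf BO}\to\Phi(O)$ is naturally null.*

*Proof.* Choose a chain of index $p$ inclusions from $\Lambda'$ to $\Lambda$. It factors $O'\to O$ naturally. Norms and transfers compose, and so do the maps on points, by Lemma 2.1(a). We may therefore assume that $A=\Lambda/\Lambda'$ has order $p$.

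The group $A$ acts naturally on $O'$, freely and with quotient $O$. Put $Y=E^{O'_{h(V/M)}}$, so that $Y^{hA}=E^{O_{h(V/M)}}$. There is an $A$-equivariant $E_\infty$-map $Y^{\otimes A}\to Y$, namely the counit of induction, which on the factor indexed by $a$ is the action of $a$. By (Q2) we get an $E_\infty$-map
$$Y\to(Y^{\otimes A})^{tA}\to Y^{tA}=Y^{hA}[e^{-1}]\to\Phi(O).$$
It is natural in $O'$ and in $M$. On $\Omega^\infty$ it is $y\mapsto\prod_{a\in A}ay$, which is the norm, followed by localization. Take the colimit over $M$ to get $\varphi\colon E^{\mathsf BO'}\to\Phi(O)$.

We compute this map on the generators of $\pi_0E^{B\Lambda'}$. The covering $B\Lambda'\to B\Lambda$ is pulled back from $*\to BA$. By (Q3), the restriction of $\varphi$ to $E^0$ is $\rho/K$.

Every character of $\Lambda'$ extends to some $\lambda\in\Lambda^*$. The same covering is pulled back from $\mathbb{CP}^\infty\to BA\times\mathbb{CP}^\infty$ along $(\mathrm{pr},\lambda)$. Base change and (Q3) give
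$$\varphi\big(e(\lambda|_{\Lambda'})\big)=(\mathrm{pr},\lambda)^*P_A(\xi)=\xi\big(q_K\ell(\lambda)\big).$$
This proves the formula on points.

Since $\ker q_K=\ell(H)$, the homomorphism $\ell'$ is fibrewise injective. So $\varphi$ inverts the Euler classes of all nontrivial characters. It therefore extends uniquely, and hence naturally, to $\Phi(O')$.

Finally, the transfer is the map $Y\simeq(\bigoplus_AY)^{hA}\to Y^{hA}$. Its composite to $Y^{tA}$ factors naturally through $(\bigoplus_AY)^{tA}=0$. ∎

Localizing gives maps $\varphi\colon C(O')\to C(O)$. On the standard orbits we write them as $\varphi_{\Lambda',\Lambda}\colon C_{\Lambda'}\to C_\Lambda$.

**Proposition 3.2.** *Each $\varphi_{\Lambda',\Lambda}$ is an equivalence. If $t\ge1$, then $R_\Lambda$ is perfect and $C_\Lambda\simeq E(R_\Lambda)$.*

*Proof.* The maps $\varphi$ preserve Landweber ideals, so they induce maps $R_{\Lambda'}\to R_\Lambda$. These are compatible with composition, by Lemma 2.1(a).

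Identify $p\Lambda$ with $\Lambda$ by scaling. Then $\varphi_{p\Lambda,\Lambda}$ induces the endomorphism $\tau$ of $\operatorname{Spec}R_\Lambda$ given by
$$\tau(\rho,\ell)=(\rho/K,\ell'),\qquad K=\ell(\Lambda^*[p]),\qquad\ell'(p\lambda)=q_K\ell(\lambda).$$

Suppose $t\ge1$. Since $\rho(I)=0$, the group $\ker F^t$ lies in $\mathbb G_\rho[p]$. It has order $p^t$, and it meets the étale subgroup $K$, of order $p^r$, trivially. Thus $\mathbb G_\rho[p]=K\times\ker F^t$. Both factors are killed by $F^tq_K$, so a comparison of orders gives
$$\ker(F^tq_K)=\mathbb G_\rho[p].$$

The absolute Frobenius $\mathrm{Fr}$ of $\operatorname{Spec}R_\Lambda$ sends $(\rho,\ell)$ to $(\mathrm{Frob}\circ\rho,F\ell)$. Lemma 2.1 and the divisibility of $\Lambda^*$ now give
$$\mathrm{Fr}^t\,\tau(\rho,\ell)=(\rho\sigma,\theta\ell).$$
This is an automorphism of $\operatorname{Spec}R_\Lambda$. Since $\mathrm{Fr}$ commutes with $\tau$, both are automorphisms. In particular $R_\Lambda$ is perfect.

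If $t=0$, then $K=\mathbb G_\rho[p]$, and $\tau$ itself is $(\rho,\ell)\mapsto(\rho\sigma,\theta\ell)$.

In either case $R_{p^k\Lambda}\to R_\Lambda$ is an isomorphism for all $k$ and $\Lambda$. For large $k$, apply two-out-of-six to the chain $p^k\Lambda'\subset p^k\Lambda\subset\Lambda'\subset\Lambda$. This shows that $R_{\Lambda'}\to R_\Lambda$ is an isomorphism, which finishes the case $t=0$.

For $t\ge1$, (Q4) gives a map $E(R_\Lambda)\to C_\Lambda$ that is the identity on $R_\Lambda$. For $j<t$, the elements $w_j$ and $u_j$ generate the same ideal of $\pi_0C_\Lambda/I_j$. By flatness $u_j$ is a nonzerodivisor there, so $w_j$ is one too.

Thus $w_0,\dots,w_{t-1}$ is a regular sequence on both sides, and the map becomes an equivalence after coning it off. The cofibre is $K(t)$-local, hence complete for this sequence, hence zero. The assertion about $\varphi_{\Lambda',\Lambda}$ now follows from (Q4). ∎

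**Lemma 3.3 (rigidity).**

* *(a) Two $E_\infty$-maps $C_{\Lambda'}\to C_\Lambda$ that agree modulo $I$ on $\pi_0$ and on the coordinate $\xi$ are homotopic. The homotopy is one of $E_\infty$-maps if $t\ge1$, and of maps of spectra if $t=0$.*
* *(b) Every map from $B(V/\Lambda')$ to the space of $E_\infty$-maps $C_{\Lambda'}\to C_\Lambda$ is homotopic to a constant.*
* *(c) There is an $E_\infty$-equivalence $\epsilon_O\colon C(O)\to C_\Lambda$, natural in $O\in\mathcal O_\Lambda$ with constant target, which is the identity at $V/\Lambda$.*

*Proof.* Let $t\ge1$. Parts (a) and (b) follow from Proposition 3.2 and (Q4). For (c), the functor $C(-)$ is classified by a map $B(V/\Lambda)\to B\operatorname{Aut}(C_\Lambda)$, and $\operatorname{Aut}(C_\Lambda)$ is discrete. The group $V/\Lambda$ acts trivially on $\pi_0$. It also fixes $\xi$, because it acts by $E$-algebra maps. By (a) the classifying map is null.

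Let $t=0$. A map of rational spectra is determined by its effect on homotopy groups, and $\xi$ restricts to a periodicity generator. This gives (a). Part (b) holds because $B(V/\Lambda')$ is rationally acyclic, so that $C_\Lambda^{B(V/\Lambda')}\simeq C_\Lambda$.

For (c) when $t=0$, note that $C_\Lambda$ is a filtered colimit of étale $E$-algebras. Its space of $E$-algebra automorphisms is therefore discrete and detected on $\pi_0$ [HA, §7.5]. The previous argument applies. ∎

For $t\ge 1$, the trivialization in (c) is a trivialization of $E_\infty$-rings only. We do not assert that it respects the $E$-algebra structures.

From now on, equalities between maps of the $C_\Lambda$ are understood as in (a).

The map $\varphi_{\Lambda',\Lambda}$ does not depend on the chain chosen in Proposition 3.1. Indeed, the square in that proposition determines its effect on $\pi_0\Phi_{\Lambda'}$ and on $\xi$, so (a) applies. It follows that $\varphi_{\Lambda',\Lambda}\varphi_{\Lambda'',\Lambda'}=\varphi_{\Lambda'',\Lambda}$.

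We may therefore identify every $C_\Lambda$ with $C$ by
$$\iota_\Lambda=\varphi_{M,L}\,\varphi_{M,\Lambda}^{-1}\colon C_\Lambda\to C,\qquad M\subset\Lambda\cap L.$$
This is independent of $M$, and $\iota_\Lambda\varphi_{\Lambda',\Lambda}=\iota_{\Lambda'}$.

### The action of $GL(V)$

For $g\in GL(V)$, let $gO$ be the set $O$ with $v\in V$ acting as $g^{-1}v$. Its stabilizer is $g\Lambda$, and there is a canonical identification $\mathsf B(gO)\cong\mathsf BO$.

This defines an action of $GL(V)$ on $\mathcal TX$. It also defines equivalences $g_*\colon C_\Lambda\to C_{g\Lambda}$, which commute with the maps $\varphi$ by transport of structure. Put
$$\psi_g=\iota_{gL}\,g_*\colon C\to C.$$
Then $\psi_g\iota_\Lambda=\iota_{g\Lambda}g_*$ for all $\Lambda$, and hence $\psi_g\psi_h=\psi_{gh}$.

If $gL\subset L$, Proposition 3.1 shows that $\pi_0\psi_g$ is the completion of the map
$$(\rho,\ell)\mapsto(\rho/K,\ell'),\qquad K=\ell(\ker g^*),\qquad\ell'\circ g^*=q_K\circ\ell. \tag{5}$$
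By (Q3), its effect on formal groups is induced by the étale isogeny $q_K$. For $t=0$ this is the action of the isogeny $g^*$ defined in [BS, §4].

## 4. Proofs of Theorems 1 and 2

For an orbit $O$ with stabilizer $\Lambda$, define the $E_\infty$-map
$$c_O\colon E^{\mathsf BO}\to C(O)\xrightarrow{\ \epsilon_O\ }C_\Lambda\xrightarrow{\ \iota_\Lambda\ }C.$$
It is natural in $O$. For $O=V/L$ it is the canonical map.

**Proposition 4.1.** *There are homotopies of maps into $\Omega^\infty C$, natural in $O'\to O$ and in $O$ respectively,*
$$c_O\,N_{O'/O}\simeq c_{O'},\qquad c_{gO}\simeq\psi_g\,c_O.$$
*If $O'\to O$ is not bijective, then $c_O\operatorname{tr}_{O'/O}$ is naturally null.*

*Proof.* The maps $\epsilon_O\varphi\,\epsilon_{O'}^{-1}$ form a family of $E_\infty$-maps $C_{\Lambda'}\to C_\Lambda$ parametrized by $B(V/\Lambda')$. By Lemma 3.3(b), this family is homotopic to the constant family $\varphi_{\Lambda',\Lambda}$. The first homotopy now follows from the square in Proposition 3.1 and the relation $\iota_\Lambda\varphi_{\Lambda',\Lambda}=\iota_{\Lambda'}$.

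Likewise, under the maps $\epsilon$, the identifications $C(O)\simeq C(gO)$ form the constant family $g_*$. The second homotopy follows from $\iota_{g\Lambda}g_*=\psi_g\iota_\Lambda$.

The statement on transfers is contained in Proposition 3.1. ∎

Define an $E_\infty$-map
$$\hat\chi\colon E^X\to C^{\mathcal TX},\qquad\hat\chi(x)(O,\alpha)=c_O(\alpha^*x).$$
Let $\tilde\chi$ be its restriction to $\mathcal T_LX$. Its further restriction to $\mathcal LX$ is $\chi$. By Proposition 4.1,
$$g^*\hat\chi(x)=\psi_g\hat\chi(x)\qquad\text{for all } g\in GL(V). \tag{6}$$

Let $f\colon X'\to X$ be a finite covering. For $(O,\alpha)\in\mathcal TX$, the pullback $\alpha^*X'$ is $\mathsf BU$ for some $U\to O$. It comes with a map $\alpha'\colon\mathsf BU\to X'$.

Let $W_f$ be the space of triples $(O,\alpha,O')$, where $O'$ is an orbit of $U$. There are maps
$$\mathcal TX'\xleftarrow{\ s\ }W_f\xrightarrow{\ w\ }\mathcal TX,\qquad s(O,\alpha,O')=(O',\alpha'|_{\mathsf BO'}).$$
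The map $w$ is a finite covering with fibre $U/V$. The components of $W_f$ on which $O'\to O$ is bijective form the finite covering $\mathcal Tf\colon\mathcal TX'\to\mathcal TX$.

**Theorem 4.2 (the character of a norm).** *For every $x\in E^0(X')$,*
$$\hat\chi(N_fx)=N_w\,s^*\hat\chi(x),\qquad\hat\chi(\operatorname{tr}_fx)=\operatorname{tr}_{\mathcal Tf}\hat\chi(x).$$

*Proof.* Factor $\mathsf BU\to\mathsf BO$ through $(U/V)\times\mathsf BO$. Base change and composition of norms give
$$\alpha^*N_fx\simeq\prod_{O'\in U/V}N_{O'/O}\big(\alpha'^*x|_{\mathsf BO'}\big)\quad\text{in }\Omega^\infty E^{\mathsf BO},$$
naturally in $(O,\alpha)$.

Since $c_O$ is a natural $E_\infty$-map, it commutes naturally with this product. Hence $\hat\chi(N_fx)=N_w(y)$, where $y\colon W_f\to\Omega^\infty C$ is the map
$$y(O,\alpha,O')=c_O\,N_{O'/O}\big(\alpha'^*x|_{\mathsf BO'}\big).$$
Pull back the first homotopy of Proposition 4.1 along the map sending $(O,\alpha,O')$ to the arrow $O'\to O$. This gives $y\simeq s^*\hat\chi(x)$, as required.

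For transfers, repeat the argument with sums. By Proposition 4.1, the resulting map on $W_f$ is null on the components where $O'\to O$ is not bijective. On the remaining components it is $\hat\chi(x)$. ∎

### Proof of Theorem 1

Apply Theorem 4.2 to the covering in (4), and restrict to $\mathcal LD_mX$.

Over the summand $(m_\Lambda)$ of (1), the covering $w$ is the disjoint union over $\Lambda$ of the tautological $m_\Lambda$-fold coverings. On the part indexed by $\Lambda$, the map to $\mathcal TX$ is the projection to $(\mathcal L_\Lambda X)_{h(L/\Lambda)}$ followed by the natural map to $\mathcal T_\Lambda X$. Therefore
$$\chi(P_mx)=\prod_\Lambda P^C_{m_\Lambda}\Big(\hat\chi(x)\big|_{(\mathcal L_\Lambda X)_{h(L/\Lambda)}}\Big).$$
By (6), the restriction of $\hat\chi(x)$ to $\mathcal T_\Lambda X$ is $\psi_{g_\Lambda}(g_\Lambda^{-1})^*\tilde\chi(x)$. This proves (2).

Both classes of spaces in (Q1) are closed under $D_m$. Let $X$ be such a space, and suppose that $y\in E^0(D_mX)$ satisfies $\chi_t(y)=0$.

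By (Q1) and flatness, the annihilator of $y$ generates the unit ideal of $C^0$, and hence of $R_L$. Since $\operatorname{Spec}R_L$ surjects onto the locus of height $t$, the support of $y$ misses that locus. If this holds for all $t<n$, then $y$ is supported at the closed point. The elements with this property form the largest finite-length submodule of the finitely generated module $E^0(D_mX)$. ∎

### Proof of Theorem 2

Give $C^0(\mathcal TX)$ the restrictions $(\mathcal Tf)^*$, the transfers $\operatorname{tr}_{\mathcal Tf}$ and the norms $\mathbf N_f=N_ws^*$. We check the rules of §2.

* The functor $\mathcal T$ preserves pullbacks and finite coproducts. This gives all the rules involving only restrictions and transfers.
* Formation of $W_f$ commutes with base change in $X$. For a fold map $f$, the map $s$ is an equivalence and $w$ is a fold map. Thus $\mathbf N$ satisfies base change and extends the ring multiplication.
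* For composable coverings, $W_{fh}=W_f\times_{\mathcal TX'}W_h$, because each orbit upstairs lies over a unique orbit in the middle. Thus $\mathbf N_{fh}=\mathbf N_f\mathbf N_h$.
* Let $\Pi$ be as in (3). A lift of $\alpha\colon\mathsf BO\to X$ to $\Pi$ is a lift of $\alpha'\colon\mathsf BU\to X'$ to $X''$. This amounts to one lift on each orbit of $U$. So $\mathcal T\Pi$ is the covering that (3) attaches to
$$W_f\times_{\mathcal TX'}\mathcal TX''\to W_f\to\mathcal TX.$$
The distributive law for $\mathbf N$ is therefore the distributive law for $C$.

Hence $G\mapsto C^0(\mathcal TBG)$ is a global power functor. By Theorem 4.2, $\hat\chi$ is a morphism of global power functors.

Let $GL(V)$ act by $g\cdot y=\psi_g(g^{-1})^*y$. This preserves all the structure, since $\psi_g$ is an $E_\infty$-map and $s$ and $w$ are equivariant. By (6), $\hat\chi$ takes invariant values.

We have $C^0(\mathcal TX)=\prod_\Lambda C^0(\mathcal T_\Lambda X)$. So for any subgroup $\Gamma\subset GL(V)$ that is transitive on lattices, restriction gives
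$$C^0(\mathcal TX)^\Gamma\cong C^0(\mathcal T_LX)^{\Gamma\cap GL(L)}. \tag{7}$$
Taking $\Gamma=GL(V)$ finishes the proof. ∎

## 5. Proof of Theorem 3

Suppose $P'$ is a compatible structure. Call a component of $\mathcal LB(G\wr\Sigma_m)$ *transitive* if its underlying $m$-element $L$-set is transitive.

Transfers from $G\wr(\Sigma_i\times\Sigma_{m-i})$ with $0<i<m$ vanish on transitive components, since the corresponding coverings have empty fibres there. By the additivity axiom, $P'_m$ followed by restriction to a transitive component is a ring homomorphism.

### Part 1

Let $0<t<n$. Choose $\Lambda\subset L$ of index $p$, and put $A=L/\Lambda$ and $H=A^*\subset L^*$. The $L$-set $A$ indexes a transitive component $BA$ of $\mathcal LB\Sigma_p$. So $P'_p$ gives a ring map
$$\beta\colon C^0\to C^0(BA).$$

On this component the evaluation map is
$$BL\times BA\to BA\times BA\xrightarrow{\ +\ }BA\to B\Sigma_p.$$
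Let $(\rho,\ell)$ be the tautological pair over $C^0$. Over $C^0(BA)$, let $\zeta$ be the tautological homomorphism from $H$ to the formal group of $C$. Compatibility and (Q3) give
$$\beta|_{E^0}=\rho/K,\qquad K=(\ell+\zeta)(H).$$
Thus $\beta$ supplies a fibrewise injective homomorphism $\ell'\colon L^*\to\mathbb G_{\rho/K}$. We show that this is impossible.

Choose a map from $R_L$ to an algebraically closed field $k$. By Proposition 3.2 it lifts to a map $C^0\to W(k)$. Since $t\ge1$, the formal group has a nonzero $p$-torsion point over the ring of integers $S$ of a finite extension of $W(k)[1/p]$. We obtain a map $C^0(BA)\to S$ under which $\zeta\neq0$. Work over $S$ from now on.

We have $\mathbb G_\rho(S)=\ell(L^*)\oplus\Theta$, where $\Theta$ is the kernel of reduction to $k$. The group $\Theta$ is the torsion in the points of a formal group over a discrete valuation ring of mixed characteristic. So it is killed by some $p^N$.

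Since $K$ is killed by $p$, we have $p\,\mathbb G_{\rho/K}(S)\subset q_K\mathbb G_\rho(S)$. By divisibility,
$$\ell'(L^*)=p^{N+1}\ell'(L^*)\subset q_K\ell(L^*).$$
The map $q_K\ell$ is injective because $\zeta\ne0$. So both sides are isomorphic to $(\mathbb Q_p/\mathbb Z_p)^r$, and the inclusion is an equality.

For $0\ne h\in H$, the point $q_K\ell(h)=-q_K\zeta(h)$ is then a nonzero element of $\ell'(L^*)$ that reduces to zero over $k$. This contradicts fibrewise injectivity. ∎

### Part 2

Let $t=0$. After Pontryagin duality, a *section* in the sense of [BS] is a choice $\phi=(g_\Lambda)_{\Lambda\subset L}$ with $g_\Lambda L=\Lambda$. It is a *power section* when $\Gamma^+=\{g_\Lambda\}$ is closed under multiplication.

Consider a conjugacy class $L\to G\wr\Sigma_m$ whose orbits have stabilizers $\Lambda_i$ and associated homomorphisms $\alpha_i\colon\Lambda_i\to G$. On this class, the operation of [BS] is
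$$P_m^\phi(f)=\prod_i\psi_{g_{\Lambda_i}}f(\alpha_i\circ g_{\Lambda_i}).$$
It satisfies $P^\phi_m\chi=\chi P_m$, by (2). By [BS, §6], it satisfies the transitivity axiom exactly when $\phi$ is a power section.

**Every compatible structure is $P^\phi$ for a unique section $\phi$.** For $\Lambda\subset L$ of index $m$, evaluate $P'_m$ for the trivial group at the $L$-set $L/\Lambda$. This gives a ring map $\beta_\Lambda\colon C^0\to C^0$. If $gL=\Lambda$, then $\beta_\Lambda$ agrees with $\psi_g$ on $E^0$, by (2).

The ring $C^0$ is a domain, being a localization of the union of Drinfeld's regular local rings of level structures [Dr, §4]. Hence $\mathbb G(C^0)=\ell(L^*)$. It follows that every $E^0$-algebra endomorphism of $C^0$ is $\psi_u$ for a unique $u\in GL(L)$. Applying this to $\psi_g^{-1}\beta_\Lambda$ shows that $\beta_\Lambda=\psi_{g_\Lambda}$ for a unique $g_\Lambda$ with $g_\Lambda L=\Lambda$. This defines $\phi$.

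For any $G$, the operations $P'_m$ and $P^\phi_m$ are ring maps on each transitive class. They agree on constants, by naturality, and they agree on the image of $\chi$. These elements generate $C^0(\mathcal LBG)$, by (Q1). So the operations agree on transitive classes. The restriction axiom for Young subgroups then shows that they agree on all classes.

Thus $P'=P^\phi$, and $\phi$ must be a power section.

**A power section generates a simply transitive group.** Suppose $a,b\in\Gamma^+$ and $bL\subset aL$. Choose $c\in\Gamma^+$ with $cL=a^{-1}bL$. Then $ac$ and $b$ both lie in $\Gamma^+$ and have the same image, so they are equal. Hence $a^{-1}b\in\Gamma^+$.

Put $z_k=g_{p^kL}$ and $S_k=\{a\in\Gamma^+:aL\supset p^kL\}$. The map $a\mapsto a^{-1}z_k$ sends the finite set $S_k$ to itself. It is injective, hence bijective. So every element of $S_k$ has $z_k$ as a left multiple in $\Gamma^+$.

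Any two elements of $\Gamma^+$ lie in a common $S_k$, and therefore have a common left multiple. It follows that
$$\Gamma=\{a^{-1}b:a,b\in\Gamma^+\}$$
is a group.

If $a^{-1}bL=L$, then $a=b$. So the stabilizer of $L$ in $\Gamma$ is trivial. For any lattice $\Lambda$ we have $z_k\Lambda\subset L$ for large $k$, since $z_k\in p^kGL(L)$. Then $\Lambda=z_k^{-1}bL$ for some $b\in\Gamma^+$. So $\Gamma$ is simply transitive.

**A simply transitive group gives a compatible structure.** If $\Gamma$ is simply transitive, then $\{\gamma\in\Gamma:\gamma L\subset L\}$ is a power section. This construction is inverse to the previous one.

For $t=0$ we have $C^0(\mathcal T_LBG)=C^0(\mathcal LBG)$, because the components of $\mathcal T_LBG$ are classifying spaces of locally finite groups. So (7) identifies $C^0(\mathcal LBG)$ with the global power functor $C^0(\mathcal TBG)^\Gamma$. The computation that proves (2) shows that its operations are the $P^\phi_m$. ∎

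### Part 3

**Non-existence.** Mohammadi and Salehi Golsefidy [MS] prove that, over a local field of characteristic zero, there is no discrete vertex-transitive action on a Bruhat–Tits building of dimension greater than $7$. In particular, for $n\ge9$, no discrete subgroup of $PGL_n(\mathbb Q_p)$ is transitive on homothety classes of lattices.

It therefore suffices to show that a simply transitive group $\Gamma$ has discrete image in $PGL_n(\mathbb Q_p)$.

Write $z_1=pu$ with $u\in GL(L)$. The stabilizer in $\Gamma$ of the homothety class of $L$ is $\langle z_1\rangle$. The finite set $S_1$ generates $\Gamma$, since every sublattice of $L$ is reached by a chain of index $p$ inclusions. Conjugation by $z_1$ preserves $S_1$, because $z_1az_1^{-1}L=uaL$.

Hence $u^d$ centralizes $\Gamma$ for some $d\ge1$. Then $u^d$ fixes every lattice $\gamma L$, so it is a scalar. The image of $\Gamma$ in $PGL_n(\mathbb Q_p)$ thus has finite vertex stabilizers, and so is discrete.

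**The case $(n,p)=(3,2)$.** Mumford [Mu] constructs a subgroup $\bar\Gamma\subset PGL_3(\mathbb Q_2)$ that is simply transitive on homothety classes of lattices. Let $\Gamma$ consist of the matrices lying over $\bar\Gamma$ with determinant in $2^{\mathbb Z}$.

Cubing is bijective on $\mathbb Z_2^\times$. So $\Gamma\to\bar\Gamma$ is surjective with kernel $2^{\mathbb Z}$, and $\Gamma$ is simply transitive on lattices.

**The cases $n=3,4$ with $p\equiv1\pmod3$.** Let $\omega$ be a primitive cube root of unity. Since $p$ splits, $\mathbb Z[\omega]\otimes\mathbb Z_p=\mathbb Z_p\times\mathbb Z_p$. The first factor embeds the standard unitary group
$$\Delta=U_n(\mathbb Z[\omega,1/p])$$
in $GL_n(\mathbb Q_p)$.

Given a lattice $\Lambda$, modify $\mathbb Z[\omega]^n$ at $p$ so that its completion is $\Lambda\times\Lambda^\vee$. The result is a positive definite unimodular Hermitian lattice. Every such lattice of rank at most $5$ is isometric to the standard one [Fe]. Hence $\Delta$ is transitive on lattices. The stabilizer of $L$ is $\Delta_0=U_n(\mathbb Z[\omega])=\mu_6\wr\Sigma_n$.

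Put $\varepsilon=\sqrt{-3}$. Then $\mathbb Z[\omega]/3=\mathbb F_3[\varepsilon]/(\varepsilon^2)$, and
$$U_n(\mathbb Z[\omega]/3)=\operatorname{Sym}_n(\mathbb F_3)\rtimes O_n(\mathbb F_3),$$
where a symmetric matrix $b$ corresponds to $1+\varepsilon b$. The group $\Delta_0$ embeds as $\mathsf D\rtimes\mathsf W$. Here $\mathsf D$ is the space of diagonal matrices, and $\mathsf W$ is the group of signed permutation matrices.

It suffices to find a subgroup $J$ with
$$J\Delta_0=U_n(\mathbb Z[\omega]/3),\qquad J\cap\Delta_0=1.$$
The preimage of $J$ in $\Delta$ is then simply transitive on lattices.

For $n=3$, the only unit vectors in $\mathbb F_3^3$ are the $\pm e_i$. So $O_3(\mathbb F_3)=\mathsf W$. Take $J$ to be the group of symmetric matrices with zero diagonal.

For $n=4$, the unit vectors are the $\pm e_i$ and the vectors $(\pm1,\pm1,\pm1,\pm1)$. Up to order and sign they form exactly three orthonormal bases. So $\mathsf W$ has index $3$ in $O_4(\mathbb F_3)$.

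Identify $\mathbb F_3^4$ with the quaternions over $\mathbb F_3$, and let $h$ be left multiplication by $(-1+i+j+k)/2$. It is orthogonal, has order $3$, and does not lie in $\mathsf W$.

The identity and the nine operators $s_{ab}(v)=avb$, for $a,b\in\{i,j,k\}$, form a basis of $\operatorname{Sym}_4(\mathbb F_3)$. In this basis $\mathsf D=\langle1,s_{ii},s_{jj},s_{kk}\rangle$. Conjugation by $h$ permutes the index $a$ cyclically and fixes the index $b$. Therefore
$$\mathsf N=\Big\{\sum_{a,b}c_{ab}s_{ab}\ :\ \sum_bc_{ab}=0\text{ for each }a\Big\}$$
is stable under $h$. It has dimension $6$ and meets $\mathsf D$ trivially. So $J=\mathsf N\rtimes\langle h\rangle$ has the required properties. ∎
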